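# A sup-norm proof of the boundedness criterion for logistic chemotaxis systems on $\mathbb R^n$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hassan, Shen and Zhang proved that a uniformly local $L^p$ bound, with $p>\max\{1,n/2\}$, implies global existence and boundedness for three chemotaxis systems on $\mathbb R^n$. We give a one-page proof that treats the three systems together and uses only the heat kernel, Jensen's inequality and Duhamel's formula. The same argument gives a criterion at $p=n/2$. We also give short proofs of their three global existence theorems.

## 1. Introduction

### Setting

Let $n\ge1$, $\chi\in\mathbb R$ and $a,b,\lambda,\mu>0$, and put $n_*=\max\{1,n/2\}$. On $\mathbb R^n$ consider
$$
u_t=\Delta u-\chi\nabla\cdot(u\nabla v)+u(a-bu),
$$
coupled with one of
$$
\begin{aligned}
&\text{(C)}&\tau v_t&=\Delta v-uv &&(\tau>0),\\
&\text{(P)}&\tau v_t&=\Delta v-\lambda v+\mu u &&(\tau>0),\\
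&\text{(E)}&0&=\Delta v-\lambda v+\mu u &&(\tau=0).
\end{aligned}
$$
The data $(u_0,v_0)$ are nonnegative. They lie either in $BUC\times BUC^1$, or in $L^q\times W^{1,q}$ with $q>n$ and $q\ge2$. Here $BUC$ means bounded and uniformly continuous. For (E) only $u_0$ is prescribed.

As in [HSZ], $(u,v)$ denotes the maximal nonnegative classical solution, defined on $(0,T_{\max})$. Thus:

- It is continuous on $[0,T_{\max})$ with values in the data space. Its norm in that space is unbounded if $T_{\max}<\infty$.
- On compact subintervals of $(0,T_{\max})$ it is bounded, together with one time derivative and two space derivatives.

This local theory comes from the usual contraction argument ([SS], [HSZ, §2.3]) and is presupposed by the statement of the theorem. We use nothing else from [HSZ].

Write $\|\cdot\|$ for the sup norm on $\mathbb R^n$. We call the solution *global and bounded* if $T_{\max}=\infty$ and
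$$
\sup_{t\ge1}\big(\|u(t)\|+\|v(t)\|+\|\nabla v(t)\|\big)<\infty .
$$

**Theorem 1** ([HSZ, Theorem 1.1]). *For any of the three systems, suppose that for some $p>n_*$*
$$
\limsup_{t\uparrow T_{\max}}\ \sup_{x_0\in\mathbb R^n}\int_{B(x_0,1)}u^p(t,x)\,dx<\infty. \tag{1}
$$
*Then the solution is global and bounded.*

### Previous proofs

The only proof of Theorem 1 that I know is the original one [HSZ, §3]. It has four stages.

1. Weighted local estimates for $v$ and $\nabla v$ are derived for each system separately.
2. A weighted energy estimate, with the Gagliardo–Nirenberg inequality on a covering by balls, raises the exponent $p$ above $n$.
3. Parabolic or elliptic regularity theory bounds $\nabla v$.
4. A singular Gronwall inequality is applied to $\|u(t)\|$.

A recent variant for porous medium diffusion [Ha, §2] assumes $p>n$, and uses the same weighted estimates followed by Moser iteration.

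On bounded domains the corresponding criterion is due to Bellomo, Bellouquid, Tao and Winkler [BBTW, Lemma 3.2]. Its semigroup proof first bounds $\nabla v$ in some $L^r$ with $r>n$. It then estimates $u\nabla v$ in an intermediate Lebesgue space by interpolation, and absorbs a power of $\sup_t\|u(t)\|$. These global Lebesgue norms may be infinite in our setting. Cao [Ca] reached $p=n/2$ on bounded domains under equi-integrability, using maximal regularity and a refined interpolation inequality.

### What is new

We keep the idea of absorbing $M=1+\sup_t\|u(t)\|$, but remove every intermediate gain of integrability. Hypothesis (1) gives $\|\nabla v\|\le C\sqrt M$ directly. Over a time that is a small multiple of $1/M$, such a drift contributes at most $M/2$ to $u$. Over the same time, diffusion lowers $u$ to $CM^{n/(2p)}$. Since $n/(2p)<1$, this bounds $M$.

Section 2 contains the whole proof of Theorem 1. It needs no weights, energy estimates, auxiliary Lebesgue exponents, Sobolev inequalities, regularity theory or Moser iteration.

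The other two sections are supplements. Section 3 extends the criterion to the scale-critical case. Section 4 proves the remaining main results of [HSZ], Theorems 1.2–1.4.

## 2. Proof of Theorem 1

Let $G_s(x)=(4\pi s)^{-n/2}e^{-|x|^2/4s}$ and $P_sf=G_s*f$. Since $\nabla G_s=-xG_s/(2s)$ and $\int|x|^2G_s=2ns$, we have
$$
\|G_s\|_{L^1}=1,\qquad \|\nabla G_s\|_{L^1}\le\sqrt{n/(2s)}. \tag{2}
$$

In case (C) the maximum principle gives $0\le v\le\|v_0\|$, and we set $m=\|v_0\|$, $\lambda=1$ and $g=(1-u)v$. In cases (P) and (E) we set $m=\mu$ and $g=\mu u$. In all cases,
$$
\tau v_t=\Delta v-\lambda v+g,\qquad |g|\le m(1+u).
$$

Move the time origin to a point of $(0,T_{\max})$, keeping this value of $m$. The solution is then regular up to $t=0$, and the quantity in (1) is bounded on all of $[0,T_{\max})$. For $0\le h\le t$, Duhamel's formula reads
$$
v(t)=e^{-\lambda t/\tau}P_{t/\tau}v(0)+\int_0^{t/\tau}e^{-\lambda s}P_s\,g(t-\tau s)\,ds, \tag{3}
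$$
$$
u(t)=P_hu(t-h)+\int_0^h\Big(-\chi\nabla\cdot P_s(u\nabla v)+P_s\big(u(a-bu)\big)\Big)(t-s)\,ds. \tag{4}
$$
When $\tau=0$, read $t/\tau=\infty$ and omit the first term of (3). This is the formula for $(\lambda-\Delta)^{-1}g$.

Fix $T<T_{\max}$ and put
$$
M=1+\sup_{0\le t\le T}\|u(t)\|<\infty,\qquad \theta=\frac n{2p}<1 .
$$
Below, $t\in[0,T]$, and all constants are independent of $T$.

**Step 1: the hypothesis bounds heat averages.** Tile $\mathbb R^n$ by the cubes $Q=\ell(k+[0,1]^n)$, $k\in\mathbb Z^n$, where $\ell=r/\sqrt n$. Each lies in a ball of radius $r$. The kernel $G_s$ is a product of one-dimensional Gaussians, each monotone on both half-lines. Comparing sums with integrals therefore gives
$$
\sum_Q\sup_QG_s\le\big(\ell^{-1}+(\pi s)^{-1/2}\big)^n .
$$
Jensen's inequality $|P_sf|^p\le P_s|f|^p$ now yields
$$
\|P_sf\|\le\Big(\frac{\sqrt n}r+\frac1{\sqrt{\pi s}}\Big)^{n/p}\sup_x\|f\|_{L^p(B(x,r))}. \tag{5}
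$$
Taking $r=1$ and using (1), we obtain
$$
\|P_su(t)\|\le C(1+s^{-\theta})\qquad(s>0). \tag{6}
$$

**Step 2: the drift is at most $C\sqrt M$.** A minimum is at most the geometric mean, so
$$
\|P_sg(t)\|\le C\min\{M,\,1+s^{-\theta}\}\le C\sqrt M\,(1+s^{-\theta/2}).
$$
Differentiate (3), write $\nabla P_s=\nabla P_{s/2}P_{s/2}$, and use (2):
$$
\|\nabla v(t)\|\le C+C\sqrt M\int_0^\infty e^{-\lambda s}s^{-1/2}(1+s^{-\theta/2})\,ds\le C\sqrt M. \tag{7}
$$
The integral converges because $\theta<1$.

**Step 3: look back a time of order $1/M$.** Let $h>0$ and apply (4) with step $\min\{h,t\}$. The first term is bounded by (6) if $t\ge h$, and by $\|u(0)\|$ otherwise. The drift term is at most $C\sqrt h\,M^{3/2}$, by (2) and (7). Finally, $u(a-bu)\le aM$. Since $u\ge0$, taking the supremum over $x$ and $t$ gives
$$
M\le C_0(1+h^{-\theta})+C_0\sqrt{hM}\;M+ahM
$$
with $C_0$ independent of $h$ and $T$. Choose $h=1/(4C_0^2M)$. Then
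$$
M\le \tfrac12M+CM^\theta .
$$
Hence $M$ is bounded independently of $T$. By (3) and (7), so are $\|v(t)\|$ and $\|\nabla v(t)\|$.

**Step 4: continuation.** For $BUC$ data these bounds force $T_{\max}=\infty$.

For $L^q$ data, let $N(t)=\sup_{s\le t}\|u(s)\|_{L^q}$. Since $u$ and $\nabla v$ are bounded, (2) and (4) give
$$
N(t)\le N(t-h)+C(\sqrt h+h)N(t)\qquad(h\le t<T_{\max}).
$$
For a fixed small $h$ this says $N(t)\le2N(t-h)$, so $N$ cannot blow up in finite time. By (2) and (3), neither can $\|v(t)\|_{W^{1,q}}$. In case (C), use (3) here with $\lambda=0$ and $g=-uv$, so that $|g|\le mu$ in all three cases. Again $T_{\max}=\infty$. $\qquad\blacksquare$

## 3. The critical case

The proof used (1) only through (6). Keeping track of one constant allows $\theta=1$.

**Theorem 2.** *Let $A\ge0$, and let $\varepsilon>0$ satisfy $24\,n|\chi|m\,\varepsilon\le1$. Suppose that*
$$
\|P_su(t)\|\le A+\varepsilon/s\qquad\text{for all }s>0\text{ and all }t\text{ near }T_{\max}.
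$$
*Then the solution is global and bounded. For $n\ge2$ the hypothesis holds, with a suitable $A$, if there is $r>0$ such that $\sup_x\|u(t)\|_{L^{n/2}(B(x,r))}\le\varepsilon$ for all $t$ near $T_{\max}$.*

*Proof.* Move the time origin so that the hypothesis holds for all $t$. Then
$$
\|P_{s/2}g\|\le m\big(1+A+\min\{M,2\varepsilon/s\}\big),\qquad 
\int_0^\infty s^{-1/2}\min\{M,2\varepsilon/s\}\,ds=4\sqrt{2\varepsilon M}.
$$
So Step 2 gives $\|\nabla v\|\le C+4m\sqrt{2n\varepsilon M}$, and Step 3 gives
$$
M\le C+\frac\varepsilon h+|\chi|\sqrt{2nh}\;M\big(C+4m\sqrt{2n\varepsilon M}\big)+ahM .
$$
With $h=2\varepsilon/M$ this becomes
$$
M\le\big(\tfrac12+8\sqrt2\,n|\chi|m\varepsilon\big)M+C\sqrt M .
$$
The bracket is at most $\frac12+\frac{\sqrt2}3<1$. Thus $M$ is bounded, and we finish as before. The last assertion follows from (5) with $p=n/2$, because $(\sqrt n/r+1/\sqrt{\pi s})^2\le 2n/r^2+1/s$. $\qquad\blacksquare$

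Splitting a potential where two bounds cross is Hedberg's device [He]. The quantity $\sup_s s\|P_su\|$ and the related Morrey norm are familiar from the small-data and blow-up theory of the Keller–Segel system [LR, BZ].

## 4. The three global existence theorems

One hypothesis in [HSZ] is phrased in terms of a maximal regularity constant. For $1<\gamma<\infty$, let $K_\gamma$ be the least constant such that
$$
\|\Delta w\|_{L^\gamma((0,T)\times\mathbb R^n)}\le K_\gamma\|w_t-\Delta w\|_{L^\gamma((0,T)\times\mathbb R^n)} \tag{8}
$$
for all $T>0$ and all $w\in W^{1,\gamma}(0,T;L^\gamma)\cap L^\gamma(0,T;W^{2,\gamma})$ with $w(0)=0$. It is classical that $K_\gamma<\infty$; see [HP]. Recall that $m=\|v_0\|$ for (C), and $m=\mu$ otherwise.

**Theorem 3.** *The solution is global and bounded in each of the following cases.*

1. *The system is* (C) *or* (P), *and* $\displaystyle |\chi|m<b\sup_{p>n_*}\frac p{(p-1)K_{p+1}}$.
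2. *The system is* (E), *and* $\displaystyle\chi\mu<\frac{bn}{(n-2)_+}$.
3. *The system is* (C), *and* $\displaystyle|\chi|m<D:=\frac4{\sqrt{n_*^2(\tau-1)^2+4n_*\tau}}$.

This contains Theorems 1.2–1.4 of [HSZ]. Case 2 is their Theorem 1.4, and the other two use constants $C_n^*$ and $D^*_{\tau,n}$, which compare with ours as follows.

- Their $C_n^*$ is the supremum in case 1 with $C_{\gamma,n}^{1/\gamma}$ in place of $K_\gamma$. Here $C_{\gamma,n}$ is the constant in a version of (8) with an exponential weight and additional terms. Taking zero initial data, absorbing the weight into the unknown and discarding those terms gives (8). So any admissible $C_{\gamma,n}$ is at least $K_\gamma^\gamma$.
- Put $\sigma=1/\tau-1$ and $\alpha=(\sigma^2/4+1/(\tau n_*))^{1/2}$. Then
$$
D^*_{\tau,n}=\frac{2}{\tau n_*\max\{\alpha,\ 2\alpha+\operatorname{sign}(\chi\sigma)|\sigma|\}}\le\frac2{\tau n_*\alpha}=D .
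$$
For $\tau=1$ we have $D=2D^*_{1,n}$.

For $n\le2$, cases 1 and 2 impose no restriction, since $K_\gamma$ is bounded on $[2,3]$ by the Riesz–Thorin theorem. We do not claim that the conditions are optimal for $n\ge3$. For recent results on bounded domains by other methods, see [Ji] for production and [SWY] for consumption with large data.

The functionals used below are known. We follow [TW] for (E), [ZLBZ] for the use of maximal regularity, and [Ta] for the functional $u^pe^{f(v)}$; see also [BK]. Localization by an exponential weight is taken from [HSZ]. The shortening comes from using one space-time norm for all three systems in cases 1 and 2, and a rational $f'$ in case 3.

By Theorem 1 it suffices to prove (1). We keep the notation and time origin of Section 2. If $u(0)\equiv0$, then $u\equiv0$. Otherwise the strong maximum principle lets us assume $u>0$, after moving the origin once more. The integrations by parts below are justified by cutoffs, since the fluxes are bounded on $[0,T]\times\mathbb R^n$ and the weights decay exponentially.

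### Proof in cases 1 and 2

Put $\kappa=|\chi|mK_{p+1}$ in case 1, and $\kappa=\chi_+\mu$ in case 2. By hypothesis we can choose $p>n_*$ with
$$
(p-1)\kappa<pb. \tag{9}
$$
Let $\gamma=p+1$. For $T<T_{\max}$, $x_0\in\mathbb R^n$ and small $\delta>0$, define
$$
\phi(t,x)=\exp\Big(\delta\big(t-T-\sqrt{1+|x-x_0|^2}\,\big)\Big),\qquad [f]=\|\phi f\|_{L^\gamma((0,T)\times\mathbb R^n)} .
$$
All constants are independent of $T$ and $x_0$, and only those written $C_\delta$ depend on $\delta$. The symbol $o(1)$ refers to $\delta\to0$, uniformly in $T$ and $x_0$. We have
$$
|\phi_t|+|\nabla\phi|+|\Delta\phi|\le C\delta\phi,\qquad [1]\le C_\delta,\qquad [g]\le m[u]+C_\delta .
$$

*Lower-order terms.* Note that $\phi(t,x)\le e^{\delta(\tau s+|y|)}\phi(t-\tau s,x-y)$. Minkowski's inequality in (3) therefore gives
$$
[v]\le C_\delta+[g]\int_0^\infty\!\!\int_{\mathbb R^n} e^{-\lambda s+\delta(\tau s+|y|)}G_s(y)\,dy\,ds .
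$$
The same holds for $[\nabla v]$ with $|\nabla G_s|$ in place of $G_s$. Both integrals are finite for small $\delta$, because $\delta|y|\le|y|^2/(8s)+2\delta^2s$. The first tends to $1/\lambda$ by dominated convergence. Hence
$$
\lambda[v]\le(m+o(1))[u]+C_\delta,\qquad[\nabla v]\le C[u]+C_\delta. \tag{10}
$$

*The main term.* We claim that
$$
I:=-\chi\int_0^T\!\!\int u^p\,\Delta v\;\phi^\gamma\le(\kappa+o(1))[u]^{p+1}+C_\delta[u]^p. \tag{11}
$$
We will use Hölder's inequality in the form $\iint u^p|f|\phi^\gamma\le[u]^p[f]$.

In case 2 we have $-\Delta v=\mu u-\lambda v$. If $\chi\ge0$, then $I\le\chi\mu[u]^{p+1}$. If $\chi<0$, then $I\le|\chi|[u]^p(\lambda[v]-\mu[u])$, and (10) gives (11).

In case 1, let $w=\phi\,(v-v(0))$ and $F=\tau w_t-\Delta w+\lambda w$. Applying (8) to $e^{\lambda t/\tau}w$, with time rescaled by $\tau$, shows that
$$
H(t):=\int_0^te^{\gamma\lambda s/\tau}\big(K_\gamma^\gamma\|F(s)\|_{L^\gamma}^\gamma-\|\Delta w(s)\|_{L^\gamma}^\gamma\big)\,ds\ge0\qquad(0\le t\le T).
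$$
Integrating by parts gives $\int_0^Te^{-\gamma\lambda t/\tau}H'(t)\,dt\ge0$. That is, $\|\Delta w\|_{L^\gamma}\le K_\gamma\|F\|_{L^\gamma}$ on $(0,T)\times\mathbb R^n$. By the product rule,
$$
|\Delta w-\phi\Delta v|+|F-\phi g|\le C\phi\,(1+\delta v+\delta|\nabla v|).
$$
With (10), this yields $[\Delta v]\le(mK_\gamma+o(1))[u]+C_\delta$, and (11) follows.

*Conclusion.* The function $z=u^p$ satisfies
$$
z_t\le\Delta z-\chi\nabla\cdot(z\nabla v)-(p-1)\chi z\Delta v+pz(a-bu).
$$
Multiply by $\phi^\gamma$, integrate over $(0,T)\times\mathbb R^n$, and use (10) and (11):
$$
\begin{aligned}
\int (u^p\phi^\gamma)(T)&\le C_\delta+C[u]^p\big([1]+\delta[\nabla v]\big)+(p-1)I-pb[u]^{p+1}\\
&\le C_\delta(1+[u]^p)-\big(pb-(p-1)\kappa-o(1)\big)[u]^{p+1}.
\end{aligned}
$$
By (9), we can fix $\delta$ so that the last bracket is positive. The right side is then bounded above, whatever the value of $[u]$. Since $\phi(T,\cdot)\ge e^{-\sqrt2\delta}$ on $B(x_0,1)$, this proves (1). $\qquad\blacksquare$

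### Proof in case 3

We may assume $\chi\ne0$, by case 1. Put $d=1/\tau$, $k=(p-1)|\chi|$ and $S=\sqrt{(1-d)^2+4d/p}$. At $p=n_*$ we have $4d/(pS)=D$. So we can choose $p>n_*$ and $L>m$ with
$$
|\chi|L<\frac{4d}{pS}. \tag{12}
$$
On $[0,m]$ define
$$
y(s)=\frac kS\,\frac s{L-s}\ge0,\qquad f(s)=\int_0^sy .
$$
Let $z=u^pe^{f(v)}$, $X=\nabla u/u$ and $Y=\nabla v$, and evaluate $y$ and $y'$ at $v$. The chain rule gives
$$
z_t=\nabla\cdot J-zQ+pz(a-bu)-d\,yzuv,\qquad J=z\big(pX+(d\,y-p\chi)Y\big),
$$
where
$$
Q=p(p-1)|X|^2+p\big((1+d)y-(p-1)\chi\big)X\cdot Y+\big(d\,y'+d\,y^2-p\chi y\big)|Y|^2 .
$$
Computing the discriminant, $Q$ is positive definite in $(X,Y)$ exactly when
$$
\frac{4d(p-1)}p\,y'>S^2y^2+2(1-d)(p-1)\chi y+k^2 . \tag{13}
$$
Since $|1-d|\le S$, the right side is at most
$$
(Sy+k)^2=\frac{k^2L^2}{(L-v)^2}=kLS\,y' .
$$
So (13) follows from (12). By compactness, $Q$ is uniformly positive definite for $v\in[0,m]$.

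It follows that $|J|\le Cz\sqrt Q\le zQ+Cz$. Since $u^p\le z\le Cu^p$, we get
$$
z_t\le\nabla\cdot J-|J|+z(C-pbu)\le\nabla\cdot J-|J|-z+C .
$$
Test with $\psi=e^{-|x-x_0|}$, which satisfies $|\nabla\psi|\le\psi$:
$$
\frac{\mathrm d}{\mathrm dt}\int z\psi\le-\int z\psi+C .
$$
Thus $\int u^p\psi$ is bounded uniformly in $t$ and $x_0$, which proves (1). $\qquad\blacksquare$
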